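\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{m-1}}
\newcommand{\di}{\,\mathrm d}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\GG}{\mathscr G}
\newcommand{\cL}{\mathcal L}
\newcommand{\haus}{\mathscr H}
\newcommand{\e}{\varepsilon}
\newcommand{\SF}{\mathrm{II}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}

\title{\textbf{Sharp integrability of the energy density for prescribed Lorentzian mean curvature hypersurfaces}}
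\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ minimize the Born--Infeld action with charge $\rho$ on a domain of $\R^m$, $m\ge2$, and let $w=(1-|Du|^2)^{-1/2}$ be its energy density. For $m=2$ and $\rho\in L^2$, Byeon, Ikoma, Malchiodi and Mari bounded the local integrals of $w\log^k w$. We prove that $e^{\alpha w}$ is locally integrable, with a bound that is uniform over $\|\rho\|_{L^2}\le\cI$ exactly when $\alpha\cI^2<32\pi$. In every dimension we find the optimal constant for $\exp(\alpha w^{1/(m-1)})$ when $\rho\in L^m$. Unlike in the inequalities of Moser and Adams, the critical value is not admissible. The same method gives a rearrangement estimate for $w$ when $\rho$ is any finite measure. For $\rho\in L^q$, $1<q<m$, it yields the optimal exponent $\max\{q,q/(m-q)\}$ for $w$, and it leads to the optimal bound $m-q$ for the dimension of the union of the light segments when $q<m-1$.
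\end{abstract}

\tableofcontents

\section{Introduction}

The equation
\begin{equation}\label{BI}\tag{$\mathcal{BI}$}
-H_u=\rho,\qquad H_u\doteq\diver\Big(\frac{Du}{\sqrt{1-|Du|^2}}\Big),
\end{equation}
prescribes the mean curvature of a spacelike graph in Minkowski space $\mathbb L^{m+1}$. It also determines the electrostatic potential of a charge $\rho$ in the Born--Infeld model. Solutions on an open set $D$ are sought by minimizing
\[
I_\rho(v)\doteq\int_D\Big(1-\sqrt{1-|Dv|^2}\Big)\di x-\int_D v\di\rho
\]
under the constraint $|Dv|\le1$. A minimizer may touch the constraint, and its distance from doing so is measured by the \emph{energy density}
\[
w=w_u\doteq(1-|Du|^2)^{-1/2}\in[1,\infty].
\]
Integral bounds for $w$ control the solvability of \eqref{BI} and the size of the set where the graph becomes lightlike. In this paper we determine the local integrability of $w$ that follows from $\rho\in L^q$, for all $q>1$ and $m\ge2$, including the best constant in the critical case $q=m$.

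\medskip
\noindent\textbf{Notation and agreements.}
We set $m'\doteq m/(m-1)$ and $\omega_{m-1}\doteq|\Sph|$. A locally Lipschitz function is \emph{weakly spacelike} if $|Dv|\le1$, and \emph{strictly spacelike} if it is $C^1$ with $|Dv|<1$. A \emph{light segment} is a nontrivial segment $\overline{xy}$ in the domain with $|v(x)-v(y)|=|x-y|$, and $\cL_v$ is the union of the light segments. For a bounded open set $D$, $\cY(D)$ is the set of $v\in C(\overline D)$ that are weakly spacelike in $D$. A boundary datum is \emph{spacelike} if it has an extension in $\cY(D)$ without light segments. Given a finite signed measure $\rho$ on $D$, we call $u\in\cY(D)$ a \emph{minimizer with charge $\rho$} if it minimizes $I_\rho$ among the functions in $\cY(D)$ with the same boundary values.

We write $f^*$ for the decreasing rearrangement of $|f|$, and
\[
\rho^{**}(t)\doteq\frac1t\sup\big\{|\rho|(E):|E|\le t\big\}.
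\]
The function $\rho^{**}$ is non-increasing and $t\rho^{**}(t)$ is non-decreasing. For $1<q<\infty$ we have $\rho^{**}(t)\le\|\rho\|_qt^{-1/q}$ and $\|\rho^{**}\|_q\le C_q\|\rho\|_q$. The norm of the Lorentz space $L^{m,1}$ is $\|\rho\|_{m,1}\doteq\int_0^\infty s^{1/m-1}\rho^{**}(s)\di s$.

\subsection{Known results}

For bounded charges and spacelike boundary data, Bartnik and Simon \cite{BS} proved that the minimizer is strictly spacelike. For entire minimizers, in the framework of \cite{BDP}, this was extended to $\rho\in L^q(\R^m)$, $q>m\ge3$, by Haarala \cite{Ha} and by Bonheure and Iacopetti \cite{BoI}.

Our starting point is the work of Byeon, Ikoma, Malchiodi and Mari \cite{BIMM}. For $m=2$, on a region where the charge is in $L^2$, they proved the interior estimate
\begin{equation}\label{old}
\int_K(1+\log w)^k\Big\{w+\frac{\|\SF\|^2}{w}\Big\}\di x\le C_k\qquad\text{for every }k\ge0,
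\end{equation}
where $\SF$ is the second fundamental form \cite[Theorem 1.11]{BIMM}. For $m\ge3$ they obtained \eqref{old} for entire minimizers, and away from the light segments in bounded domains. They asked about higher powers of $w$ and about the range $1<q<2$ (Questions 6 and 7), and conjectured that $\overline{\cL_u}$ has dimension at most $m-q$ when $\rho\in L^q$, $2\le q\le m-1$ (Conjecture 4). Maniscalco and Mari \cite{MM} proved a $w\log w$ bound for surfaces in curved spacetimes.

The strongest results that we know of are due to De Filippis and Mingione \cite{DM}. They exclude light segments when $\rho\in L^{m-1}_{\rm loc}$. For entire minimizers with $\rho\in L^q(\R^m)$, $2\le q\le m$, they prove that $w\in L^q_{\rm loc}$, and that $w\in L^p_{\rm loc}$ for all finite $p$ if $q=m$. They derive intrinsic potential estimates for $w$, and the bound $\sup w\le\exp(C\|\rho\|_{m,1})$ for $m\ge3$. For $m=2$ their sup bound assumes $\rho\in L^2(\log L)^a$ with $a>2$. Concerning light segments, they show that $w\in L^q_{\rm loc}$ implies $\haus^{m-q/2}(\cL_u)=0$, that $\dim\cL_u\le m-2$ for the above entire minimizers, and that $\overline{\cL_u}$ may have positive measure. Thus Conjecture 4 can only hold for $\cL_u$ itself.

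\subsection{Our contributions}

A \emph{light chord} of $u\in\cY(U)$ is an open segment in $U$ whose endpoints $y,z$ lie on $\partial U$ and satisfy $|u(y)-u(z)|=|y-z|$. A lightlike hyperplane is a minimizer with $\rho=0$ and $w\equiv\infty$, so we have to exclude light chords. All other light segments are allowed. Our standing assumption is:
\begin{itemize}
\item[(A)] $U\subset\R^m$ is a bounded open set, $m\ge2$, $K\subset U$ is compact, $\GG\subset\cY(U)$ is compact in $C(\overline U)$, and no member of $\GG$ has a light chord meeting $K$.
\end{itemize}
We call $(U,K,\GG)$ the \emph{data}. They determine an open set $U'\Subset U$, see Lemma \ref{lem-local}. In the estimates below, \emph{$\rho^{**}$ and all norms of $\rho$ refer to the restriction of $\rho$ to $U'$}.

\begin{remark}\label{rem-A}
Assumption (A) is automatic in the settings of \cite{BIMM}.
\begin{itemize}
\item[(a)] Let $U=\Omega$ be any bounded domain, and let $\GG$ consist of all functions in $\cY(\Omega)$ whose boundary values lie in a compact set $\mathscr F$ of spacelike data. This set is compact by \cite[Proposition 3.5]{BIMM}, and there are no light chords.
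\item[(b)] Entire minimizers in dimension $m\ge3$ are bounded \cite[Proposition 5.1]{BIMM}, so one can take for $U$ a large ball.
\item[(c)] If $m=2$, the minimizers in $\Omega$ with boundary values in $\mathscr F$ and $|\rho|(\Omega)\le\cI_1$ form a compact set, by Lemma \ref{lem-limit}. They have no light segments, by \cite[Proposition 3.13]{BIMM} and Theorem \ref{thm-light} below (see also \cite{DM}). Hence one can take any $U\Subset\Omega$. This is the setting of \cite[Theorem 1.11 (ii)]{BIMM}, with no condition on the measure outside $U$.
\end{itemize}
\end{remark}

Our first theorem treats the critical case. Set
\begin{equation}\label{alpha}
\kappa_m\doteq\omega_{m-1}^{-m'}\int_{\Sph}|\theta_1|^{m'}\di\theta,\qquad
\alpha_m\doteq\frac{m^{1+m'}}{\kappa_m},\qquad\text{so that }\alpha_2=32\pi.
\end{equation}

\begin{theorem}\label{thm-exp}
Let $m\ge2$ and $\alpha,\cI>0$.
\begin{itemize}
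\item[{\rm(i)}] Assume {\rm(A)} and $\alpha\cI^{m'}<\alpha_m$. There is $C$, depending only on the data, $\alpha$ and $\cI$, such that every minimizer $u\in\GG$ with $\|\rho\|_m\le\cI$ satisfies
\begin{equation}\label{exp}
\int_K\exp\big(\alpha\,w^{\frac1{m-1}}\big)\di x\le C.
\end{equation}
For each single minimizer $u\in\GG$ with $\rho\in L^m(U')$, the integral is finite for all $\alpha$.
\item[{\rm(ii)}] If $\alpha\cI^{m'}\ge\alpha_m$ and $B$ is a ball, then $\int_B\exp(\alpha w^{1/(m-1)})\di x$ is unbounded on the set of strictly spacelike $u\in C^2_c(B)$ with $\|H_u\|_{L^m(B)}\le\cI$.
\end{itemize}
\end{theorem}

For $m=2$, this replaces $w\log^kw$ in \eqref{old} by $e^{\alpha w}$, with the exact range $\alpha\cI^2<32\pi$. Note that the endpoint is excluded, whereas it is included in the inequalities of Moser \cite{Mo} and Adams \cite{Ad}.

The second theorem applies to every finite measure.

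\begin{theorem}\label{thm-rearr}
Assume {\rm(A)}. There is $C$, depending only on the data, such that every minimizer $u\in\GG$ with charge $\rho$ satisfies
\begin{equation}\label{rearr}
\big[(w\one_K)^*(t)\big]^{\frac1m}\le C\Big\{\big(1+\rho^{**}(\tau)\big)^{\frac1m}+\int_t^\tau s^{\frac1m-1}\rho^{**}(s)\di s\Big\}
\qquad\text{for }0<t\le\tau\le1.
\end{equation}
\end{theorem}

For $\tau=t$, \eqref{rearr} says that $w$ is no worse than the maximal function of $\rho$. For $\tau=1$, it says that $w^{1/m}$ obeys O'Neil's bound \cite{ON} for the gradient of a solution to Poisson's equation. In the Lebesgue scale we obtain the following.

\begin{theorem}\label{thm-Lq}
Assume {\rm(A)}, and let $u\in\GG$ be a minimizer with charge $\rho$. The following hold, with constants depending only on the data and $q$.
\begin{itemize}
\item[{\rm(i)}] If $1<q<m$, then $\|w\|_{L^p(K)}\le C(1+\|\rho\|_q)^m$ for
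\[
p=\max\Big\{q,\frac q{m-q}\Big\}.
\]
For each larger $p$ there is a compactly supported minimizer in a ball with $\rho\in L^q$ and $w\notin L^p_{\rm loc}$.
\item[{\rm(ii)}] We have $\|w\|_{L^\infty(K)}\le C(1+\|\rho\|_{m,1})^m$, and $\|w\|_{L^\infty(K)}\le C(1+\|\rho\|_q)^{q/(q-m+1)}$ for $m<q<\infty$. Neither power can be lowered.
\item[{\rm(iii)}] If $\rho\in L^q(U')$, $1<q<\infty$, then $u$ is a $W^{2,q}$ weak solution to \eqref{BI} near $K$, and $\int_K\|\SF\|^q\di x\le C(1+\|\rho\|_q)^q$.
\end{itemize}
\end{theorem}

Item (i) answers Question 6 of \cite{BIMM}, and Question 7 as far as $w$ is concerned. Item (iii) is a by-product, which we record because it improves the remaining term in \eqref{old}. Finally, we settle Conjecture 4 for the set $\cL_u$.

\begin{theorem}\label{thm-light}
Let $1\le q\le m-1$. If $u$ is weakly spacelike in an open set $U$ and $w\in L^q_{\rm loc}(U)$, then $\haus^{m-q}(\cL_u)=0$. For $q>1$ this applies to every minimizer without light chords whose charge is in $L^q_{\rm loc}(U)$. If $1<q<m-1$, there are compactly supported minimizers with charge in $L^q$ for which $\dim_{\haus}\cL_u$ is arbitrarily close to $m-q$.
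\end{theorem}

The proofs do not use the Jacobi equation for $w$. They rest on three properties.
\begin{itemize}
\item[$(\mathscr P1)$] Lemma \ref{lem-trunc} (\textbf{truncation}): outside a small set, $u$ agrees with a minimizer whose charge is bounded by $\lambda$.
\item[$(\mathscr P2)$] Proposition \ref{prop-disc} (\textbf{flatness}): in the rest frame of each of its points, such a minimizer has small slope on a ball of radius $c/\lambda$.
\item[$(\mathscr P3)$] Proposition \ref{prop-stab} (\textbf{stability}): if two such minimizers differ only on a set $F$, their values of $w^{1/m}$ differ by at most $C\lambda|F|^{1/m}$. A refined form has a sharp leading constant.
\end{itemize}
Theorems \ref{thm-exp} (i) and \ref{thm-rearr} follow by summing $(\mathscr P3)$ along a geometric sequence of levels $\lambda$. The main new ingredient is $(\mathscr P3)$. The $L^1$ penalization behind $(\mathscr P1)$ is used in nonlinear Calder\'on--Zygmund theory by De Filippis, Kuusi and Mingione \cite{DKM}, and related constructions appear in \cite{BGT,OSS}. Property $(\mathscr P2)$ combines the barriers from the anti-peeling theorem of \cite{BS} with the Bernstein theorem of \cite{CY,Ec}.

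\subsection{Open problems and outline of the paper}

All our estimates are interior. We do not claim that \eqref{rearr} is optimal for every profile $\rho^{**}$. We also do not know which lower order correction in the exponent restores \eqref{exp} when $\alpha\cI^{m'}=\alpha_m$.

Sections \ref{sec-geo} and \ref{sec-basic} collect background material. Section \ref{sec-tools} establishes $(\mathscr P1)$--$(\mathscr P3)$, and Section \ref{sec-proofs} proves the estimates. All the sharpness assertions are proved in Section \ref{sec-ex}.

\section{Preliminaries from Lorentzian geometry}\label{sec-geo}

The graph of a strictly spacelike function $v$ has unit normal $\mathbf n=w_v(1,Dv)$ and volume element $w_v^{-1}\di x$. If $v\in W^{2,2}_{\rm loc}$, then
\[
H_v=w\Delta v+w^3D^2v(Dv,Dv),\qquad
\|\SF\|^2=w^2|D^2v|^2+2w^4|D^2v(Dv,\cdot)|^2+w^6[D^2v(Dv,Dv)]^2.
\]
Both quantities are invariant under boosts. The \emph{rest frame at $x$} is the system of coordinates $(z_0,z)$ centered at $(v(x),x)$ and obtained by the boost that takes $\mathbf n(x)$ to the time axis. In it, the original time direction is $w_v(x)(1,-Dv(x))$. Suppose that a piece of the graph is written as $z_0=V(z)$, and let $y$ be the original spatial coordinate of $(V(z),z)$. Then
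\begin{equation}\label{frame}
w_v(y)=w_v(x)\,\frac{1+Dv(x)\cdot DV(z)}{\sqrt{1-|DV(z)|^2}},\qquad
\mathrm dy=w_v(x)\big(1+Dv(x)\cdot DV(z)\big)\di z.
\end{equation}

\begin{remark}\label{rem-graph}
A weakly spacelike graph $M$ over a ball has no timelike separated points, so it projects injectively to $\{z_0=0\}$ in every frame. Suppose that $M$ is strictly spacelike over the open ball, and that its rim has Lorentzian distance at least $R$ from $X\in M$. Then in every frame $M$ contains a graph over the ball of radius $R$ about the projection of $X$. Indeed, the projection of $M$ is open, and its boundary lies in the projection of the rim.
\end{remark}

We shall use the following known results.
\begin{itemize}
\item[(R1)] \cite[Theorem 4.1]{BS}, see also \cite[Theorem 1.3]{BIMM}. A minimizer in a ball with bounded charge and spacelike boundary datum is a strictly spacelike $W^{2,2}_{\rm loc}$ solution to \eqref{BI}. It is smooth if the charge is smooth.
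\item[(R2)] \cite[Lemma 2.1]{BS}. There are $\gamma,c>0$, depending only on $m$, with the following property. Let $v$ be smooth and strictly spacelike in a ball $B$, with $|H_v|\le1$, and set $L_R(x)\doteq\{y\in B:|x-y|^2-|v(x)-v(y)|^2<R^2\}$. If $L_2(x)\Subset B$, then $w_v(x)^{-\gamma}\ge c\int_{L_1(x)}w_v^{-1-\gamma}\di y$.
\item[(R3)] \cite[Theorem F]{Ec}. A weakly spacelike function on $\R^m$ that is a minimizer with zero charge in every ball is affine.
\item[(R4)] \cite[Chapters 8 and 9]{GT}. If $V\in C^1\cap W^{2,2}_{\rm loc}(B_R)$, $|DV|\le\vartheta<1$ and $|H_V|\le1$, then $\|V-V(0)\|_{W^{2,p}(B_{R'})}\le C(m,p,\vartheta,R,R')$ for $R'<R$ and $p<\infty$. This is the De Giorgi--Nash estimate for $DV$, followed by the linear $W^{2,p}$ estimate.
\end{itemize}

\section{Basic properties of minimizers}\label{sec-basic}

Let $D$ be a bounded open set. If $u,v\in\cY(D)$ agree on $\partial D$, then $u-v$, extended by zero, is $2$-Lipschitz on $\R^m$. Hence minimizers exist by the Arzel\`a--Ascoli theorem and lower semicontinuity, and they restrict to minimizers on open subsets. They are unique, because $1-\sqrt{1-|p|^2}-|p|^2/2$ is convex. By convexity, a weak solution with $\sup|Du|<1$ is a minimizer.

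We use an exchange of competitors, as in \cite[Lemma 3.7]{BIMM}. For $u,v\in\cY(D)$ and $\e>0$, let $T\doteq\max\{-\e,\min\{u-v,\e\}\}$. Passing from $(u,v)$ to $(u-T,v+T)$ interchanges the gradients on $\{|u-v|<\e\}$ and preserves them a.e.\ elsewhere. Thus $u-T,\,v+T\in\cY(D)$ and, for every $\rho$,
\begin{equation}\label{swap}
I_\rho(u-T)+I_\rho(v+T)=I_\rho(u)+I_\rho(v).
\end{equation}

\begin{lemma}\label{lem-limit}
Let $u_j$ be minimizers in $D$ with charges $\rho_j$.
\begin{itemize}
\item[{\rm(i)}] If $u_j\to u$ uniformly and $\rho_j\to\rho$ weakly$^*$ in $C_0(D)^*$, then $u$ is a minimizer with charge $\rho$.
\item[{\rm(ii)}] If $u$ is a minimizer with charge $\rho$, $u_j=u$ on $\partial D$ and $\rho_j\to\rho$ in $L^1$, then $Du_j\to Du$ in $L^2$ and $u_j\to u$ uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $v\in\cY(D)$ equal $u$ on $\partial D$, and let $T_j$ be the truncation of $u_j-v$ at height $\|u_j-u\|_\infty+1/j$. Then $v+T_j$ competes with $u_j$, so \eqref{swap} gives $I_{\rho_j}(u_j-T_j)\le I_{\rho_j}(v)$. Since $u_j-T_j-v\to u-v$ in $C_0(D)$, lower semicontinuity yields $I_\rho(u)\le I_\rho(v)$.

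(ii) By uniform convexity and minimality,
\[
\tfrac14\|Du_j-Du\|_2^2\le I_\rho(u_j)-I_\rho(u)\le\int_D(\rho_j-\rho)(u_j-u)\di x\to0.
\]
Uniform convergence follows because $u_j-u$ is $2$-Lipschitz and vanishes outside $D$.
\end{proof}

To localize, we define the \emph{margin} of $v\in\cY(D)$ at $x\in D$ by
\[
d_v(x)\doteq\min_{y\in\partial D}\big\{|x-y|+v(y)-v(x)\big\}.
\]
It depends on $v$ only through $v(x)$ and the boundary values. Taking for $y$ a nearest boundary point gives $d_v(x)\le2\dist(x,\partial D)$. Therefore, if $d_v(x)\ge\delta$, then $B_{\delta/2}(x)\subset D$, and $d_v$ is $2$-Lipschitz on this ball.

\begin{lemma}\label{lem-local}
Under {\rm(A)} there are $\delta>0$, $N\in\mathbb N$ and $U'\Subset U$ with the following property. For each $u\in\GG$, the set $K$ is covered by at most $N$ sets of the form $\{x\in D:d_{\pm u}(x)>2\delta\}$, where $D\subset U'$ is open and the margin is taken in $D$.
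\end{lemma}

\begin{proof}
Fix $(x_0,u)\in K\times\GG$. Suppose that $u$ increases with slope $1$ along one segment issuing from $x_0$ and decreases with slope $1$ along another. As $u$ is $1$-Lipschitz near $x_0$, the two directions are opposite. By (A), the segments cannot both reach $\partial U$. Up to changing the sign of $u$, we may thus assume that no decreasing one reaches $\partial U$. Then
\[
S\doteq\{x:\overline{x_0x}\subset U,\ u(x)=u(x_0)-|x-x_0|\}
\]
is a compact subset of $U$, star-shaped about $x_0$. Let $D\doteq\{\dist(\cdot,S)<\eta\}$, with $\eta$ so small that $D\Subset U$. Its closure is also star-shaped about $x_0$. For $y\in\partial D$ we therefore have $u(y)\ge u(x_0)-|y-x_0|$, and the inequality is strict since $y\notin S$. Hence $d_u(x_0)>0$. A positive lower bound persists on a neighborhood of $(x_0,u)$, and we conclude by the compactness of $K\times\GG$.
\end{proof}

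\section{Main tools}\label{sec-tools}

In this section, constants depend only on $m$, $\delta$ and an upper bound for $\diam D$.

\subsection{Truncating the charge}

\begin{lemma}\label{lem-trunc}
Let $u$ be a minimizer in $D$ with charge $\rho$, and let $\lambda>0$. There is a minimizer $v_\lambda$, with the same boundary values and with charge $h_\lambda\in L^\infty(D)$, such that $|h_\lambda|\le\lambda$ and $E_\lambda\doteq\{u\ne v_\lambda\}$ satisfies
\begin{equation}\label{trunc}
\lambda|E_\lambda|\le|\rho|(E_\lambda),\qquad\|u-v_\lambda\|_\infty\le C|E_\lambda|^{1/m}.
\end{equation}
In particular, if $\rho\in L^1(D)$, then
\begin{equation}\label{tail}
|E_\lambda|\le\frac2\lambda\int_{\{|\rho|>\lambda/2\}}|\rho|\di x.
\end{equation}
\end{lemma}

\begin{proof}
Let $v=v_\lambda$ minimize $I_0(v)+\lambda\|v-u\|_1$ among the competitors of $u$. Regard $I_0$ as a convex functional on $L^1(D)$, equal to $+\infty$ outside this class. The second term is continuous and $\lambda$-Lipschitz on $L^1(D)$. The sum rule for subdifferentials therefore gives $h_\lambda\in\partial I_0(v)$ with $\|h_\lambda\|_\infty\le\lambda$. This means that $v$ minimizes $I_{h_\lambda}$.

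With $T$ as in \eqref{swap}, we have $|u-v-T|=|u-v|-|T|$. The minimality of $v$ and of $u$ gives
\[
I_0(v)+\lambda\int|T|\di x\le I_0(v+T),\qquad I_0(u)\le I_0(u-T)+\int T\di\rho.
\]
Adding, we get $\lambda\int|T|\di x\le\e|\rho|(E_\lambda)$. Divide by $\e$ and let $\e\to0$ to obtain the first inequality in \eqref{trunc}. The second holds because $E_\lambda$ contains the ball of radius $|u(x)-v(x)|/2$ about any $x$. For \eqref{tail}, split $E_\lambda$ according to whether $|\rho|\le\lambda/2$.
\end{proof}

\subsection{Flatness in the rest frame}

\begin{lemma}\label{lem-flat}
There is $c_m\in(0,1)$ such that every strictly spacelike $V\in W^{2,2}_{\rm loc}(B_1)$ with $V(0)=0$, $DV(0)=0$ and $|H_V|\le1$ satisfies $|DV|\le1/10$ on $B_{c_m}$.
\end{lemma}

\begin{proof}
Otherwise, we rescale a sequence of counterexamples at the first radius where the slope reaches $1/10$. This gives functions $V_j$ on $B_{R_j}$, $R_j\to\infty$, with
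\[
V_j(0)=0,\qquad DV_j(0)=0,\qquad\max_{\overline B_1}|DV_j|=\tfrac1{10},\qquad\|H_{V_j}\|_\infty\to0.
\]
A subsequence converges locally uniformly, and the limit is affine by Lemma \ref{lem-limit} (i) and (R3). By (R4) the convergence is $C^1$ near the origin, so the limit is $0$.

We claim that $w_{V_j}\le C$ on $B_2$ for large $j$. We have $\max_{\overline B_6}|V_j|<\eta\doteq2^{-m-1}$. By mollifying the charge and keeping the values on $\partial B_6$, (R1) and Lemma \ref{lem-limit} (ii) reduce the claim to smooth $V_j$. Let $x\in B_2$ and $d\doteq\dist(\cdot,B_{1/2}(x))$. Comparing $V_j$ with $\max\{-d,\min\{V_j,d\}\}$ on $B_1(x)$ gives
\[
\int_{B_1(x)}w_{V_j}^{-1}\di y\ge|B_{1/2}|-\eta|B_1|=\eta|B_1|.
\]
Since $B_1(x)\subset L_1(x)$ and $L_2(x)\subset B_5$, the claim follows from (R2) and Jensen's inequality. Now (R4) gives $DV_j\to0$ uniformly on $\overline B_1$, a contradiction.
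\end{proof}

\begin{proposition}\label{prop-disc}
Let $v$ be a minimizer in $D$ with charge $|h|\le\lambda$, where $\lambda\ge1$, and let $d_v(x)\ge\delta$. Then $v$ is a strictly spacelike $W^{2,2}_{\rm loc}$ solution in $B\doteq B_{\delta/4}(x)$. In the rest frame at $x$, its graph over $B$ contains the graph of a function
\[
V:B_r\to\R,\qquad r=c/\lambda,\qquad V(0)=0,\quad DV(0)=0,\quad|DV|\le\tfrac1{10},
\]
where $c\in(0,1)$. Moreover, $w_v(x)\le C\lambda$.
\end{proposition}

We call the graph of $V$ the \emph{disc of $v$ at $x$}.

\begin{proof}
For $0<s\le\diam D$ and a large constant $a$, put
\[
\Phi(s)\doteq\lambda\Big(as^{1-m}-\frac sm\Big),\qquad\sigma(s)\doteq\int_0^s\frac{\Phi}{\sqrt{1+\Phi^2}}.
\]
We have $\frac12a\lambda s^{1-m}\le\Phi\le a\lambda s^{1-m}$ and $\frac12(1+\Phi^2)^{-1}\le1-\sigma'\le\Phi^{-2}$. We can thus fix $a$, independently of $\lambda$, so that
\begin{equation}\label{gap}
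0<s-\sigma(s)\le\delta/2,\qquad\delta/4-\sigma(\delta/4)\ge c\lambda^{-2}.
\end{equation}
Let $y\in\overline B$, so that $d_v(y)\ge\delta/2$. For $\e>0$, the function $b\doteq v(y)-\sigma(|\cdot-y|)-\e$ is smaller than $v$ on $\partial D\cup\{y\}$. Away from $y$ it is smooth and strictly spacelike, with $H_b=\lambda$. Suppose that $O\doteq\{b>v\}\Subset D\setminus\{y\}$ is non-empty. On $O$, the functions $v$ and $b$ are distinct minimizers with the same boundary values and with charges $h$ and $-\lambda$. Adding $I_h(v)\le I_h(b)$ and $I_{-\lambda}(b)<I_{-\lambda}(v)$ gives $\int_O(h+\lambda)(b-v)\di x<0$, which is absurd. Letting $\e\to0$ and interchanging the points, we obtain
\[
|v(y)-v(y')|\le\sigma(|y-y'|)\qquad\text{for }y,y'\in\overline B.
\]
Hence (R1) applies in $B$. By \eqref{gap}, the rim of the graph over $B$ has Lorentzian distance at least $c_1/\lambda$ from $(v(x),x)$, where we may take $c_1\le1$. By Remark \ref{rem-graph}, the surface contains a graph over $B_{c_1/\lambda}$ in the rest frame. Lemma \ref{lem-flat}, rescaled, provides $V$.

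Finally, let $z=re/2$, where $e$ is a unit vector with $Dv(x)=|Dv(x)|e$. The point $(V(z),z)$ lies over some $y\in B$, and
\[
\delta/4\ge(y-x)\cdot e=w_v(x)\big(r/2+|Dv(x)|V(z)\big)\ge w_v(x)\,r/4.\qedhere
\]
\end{proof}

\begin{remark}\label{rem-contact}
Suppose that $\rho$ is bounded in Lemma \ref{lem-trunc}. Outside $E_\lambda$ the margins of $u$ and $v_\lambda$ coincide. Near a point where they are positive, both functions are $W^{2,2}$ solutions. Their first and second derivatives agree a.e.\ on $\{u=v_\lambda\}$. Hence $h_\lambda=\rho$ and $\SF_{v_\lambda}=\SF_u$ a.e.\ on $\{d_u>0\}\setminus E_\lambda$.
\end{remark}

\subsection{Stability of the energy density}

\begin{proposition}\label{prop-stab}
Let $v_1,v_2$ be minimizers in $D$ with charges $|h_i|\le\lambda$, where $\lambda\ge1$, and let $d_{v_i}(x)\ge\delta$ for $i=1,2$. Set
\[
F\doteq\{v_1\ne v_2\}\cap B_{\delta/2}(x),\qquad G_i\doteq w_{v_i}(x)^{1/m},\qquad G\doteq\max\{G_1,G_2\},
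\]
and let $\e\ge\lambda|F|^{1/m}$. Then
\begin{equation}\label{stab1}
|G_1-G_2|\le C\e.
\end{equation}
Moreover, for every $\Theta\ge2$, with $C$ independent of $\Theta$,
\begin{equation}\label{stab2}
|G_1-G_2|\le\Big(\frac{(\kappa_m\log\Theta)^{1/m'}}m+C\Big)\sum_{i=1}^2\|h_i\|_{L^m(F)}
+C\e\Big(\frac1\Theta+\Big(\frac\e G\Big)^{1/4}\log\Theta\Big).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\e>0$ and $G=G_1$. Put $s\doteq C_0\e/G$, with $C_0$ fixed below. If $s$ exceeds a given small constant, both claims follow from $|G_1-G_2|\le G$. So we assume that $s$ is small.

\medskip
\noindent\textbf{Step 1:} \textsl{a common frame.}
Apply Proposition \ref{prop-disc} with $\delta/2$ in place of $\delta$. Both functions then have discs of radius $r=c/\lambda$ at every point of $B_{\delta/4}(x)$. These discs lie in the graphs $M_i$ of $v_i$ over $B_{\delta/2}(x)$. We pass to the rest frame of $v_1$ at $x$ and dilate by $1/r$. The disc of $v_1$ becomes the graph of $V_1:B_1\to\R$, and it lies over $B_{\delta/8}(x)$. Let
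\[
Z\doteq\{z\in B_1:(V_1(z),z)\notin M_2\}.
\]
By \eqref{frame}, $r^mG^m|Z|\le C|F|$. We fix $C_0$ so large that this implies
\begin{equation}\label{Zsmall}
|Z|<|B_s|.
\end{equation}
Over a.e.\ point of $B_1\setminus Z$ the two surfaces have the same tangent plane, and by \eqref{Zsmall} there is such a point in $B_s$. Consider the disc of $v_2$ there. In our frame it has slope at most $1/5$, by the addition law for velocities. Its rim has Lorentzian distance at least $9/10$ from its center. By Remark \ref{rem-graph}, it contains the graph of a function $V_2:B_{3/4}\to\R$.

The mean curvatures $H_i\doteq H_{V_i}$ satisfy $|H_i|\le r\lambda\le1$. By (R4), $V_1$ and $V_2$ are bounded in $W^{2,2m}(B_{2/3})$ and in $C^{1,5/6}(B_{2/3})$. Since both $M_i$ project injectively, $f\doteq V_2-V_1$ vanishes outside $Z$, and over $Z$ both graphs lie above $F$. In particular, $Df$ and $D^2f$ vanish a.e.\ outside $Z$. By \eqref{Zsmall}, each point of $B_{1/2}$ is within distance $s$ of a point where $f=0$ and $Df=0$. As $DV_1(0)=0$, we deduce
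\begin{equation}\label{fsmall}
|Df|\le Cs^{1/2},\qquad|f|\le Cs^{3/2},\qquad|DV_i|^2\le C(|z|+s)\qquad\text{on }B_{1/2}.
\end{equation}

The original vertical line over $x$ is $t\mapsto(t,-tDv_1(x))$. Along it, $z_0-V_2(z)$ increases at rate at least $4/5$, and it equals $-f(0)$ at $t=0$. So the point of $M_2$ over $x$ is $(V_2(z_*),z_*)$, where
\begin{equation}\label{zstar}
|z_*|\le Cs^{3/2}\le s,\qquad|DV_1(z_*)|\le C|z_*|^{5/6}\le Cs^{5/4}.
\end{equation}

\medskip
\noindent\textbf{Step 2:} \textsl{linearization.}
Let $\chi\in C_c^\infty(B_{1/2})$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$, and put $Z'\doteq Z\cap B_{1/2}$. From $|\Delta V_i-H_i|\le C|DV_i|^2|D^2V_i|$ and \eqref{fsmall} we get
\[
|\Delta(\chi f)|\le\one_{Z'}\Big\{\sum_i|H_i|+C(|z-z_*|+s)\sum_i|D^2V_i|+Cs^{1/2}\one_{\{|z|\ge1/4\}}\Big\}.
\]
For a unit vector $e$, we represent $\partial_e(\chi f)(z_*)$ through the Newtonian kernel. The absolute value of its derivative is
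\[
k_e(z)\doteq\frac{|e\cdot(z-z_*)|}{\omega_{m-1}|z-z_*|^m}.
\]
By \eqref{Zsmall} and rearrangement, $|z-z_*|^{2-m}+s|z-z_*|^{1-m}$ has norm at most $Cs^{3/2}$ in $L^{2m/(2m-1)}(Z)$. By H\"older's inequality, the second term in braces thus contributes at most $Cs^{3/2}$. The third contributes at most $Cs^{m+1/2}$. Together with \eqref{zstar}, this gives
\begin{equation}\label{pot}
|\partial_eV_2(z_*)|\le\sum_i\int_{Z'}k_e|H_i|\di z+Cs^{5/4}.
\end{equation}
Since $\int_Zk_e\di z\le Cs$ for every $e$, we have $|DV_2(z_*)|\le Cs$. Now take $e$ parallel to $Dv_1(x)$. The first formula in \eqref{frame} applies to $M_2$ as well, and gives
\[
G_2^m=G^m\,\frac{1+Dv_1(x)\cdot DV_2(z_*)}{\sqrt{1-|DV_2(z_*)|^2}}.
\]
Hence
\begin{equation}\label{dG}
|G_1-G_2|\le\frac Gm|\partial_eV_2(z_*)|+CGs^2.
\end{equation}
As $Gs=C_0\e$, \eqref{stab1} follows.

\medskip
\noindent\textbf{Step 3:} \textsl{the leading constant.}
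The $L^m$ norm of the mean curvature is invariant under dilations. Hence \eqref{frame} and \eqref{fsmall} give
\[
G\|H_i\|_{L^m(Z')}\le C\|h_i\|_{L^m(F)},\qquad
G\|H_i\|_{L^m(Z\cap B_{2s})}\le(1+Cs^{1/2})\|h_i\|_{L^m(F)}.
\]
We split the integral in \eqref{pot} into three regions, on which
\[
\int_{B_{s/\Theta}(z_*)}k_e\di z\le\frac{Cs}\Theta,\qquad
\int_{B_s(z_*)\setminus B_{s/\Theta}(z_*)}k_e^{m'}\di z=\kappa_m\log\Theta,\qquad
\int_{Z\setminus B_s(z_*)}k_e^{m'}\di z\le C.
\]
Using $|H_i|\le1$ in the first region and H\"older's inequality in the other two, we obtain
\[
G\int_{Z'}k_e|H_i|\di z\le\frac{C\e}\Theta+\Big((1+Cs^{1/2})(\kappa_m\log\Theta)^{1/m'}+C\Big)\|h_i\|_{L^m(F)}.
\]
Insert this into \eqref{pot} and \eqref{dG}. Since $\|h_i\|_{L^m(F)}\le\e$, the terms containing a positive power of $s$ are at most $C\e s^{1/4}\log\Theta$. This proves \eqref{stab2}.
\end{proof}

\section{Proofs of the main theorems}\label{sec-proofs}

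By Lemma \ref{lem-local}, and up to replacing $(u,\rho)$ by $(-u,-\rho)$, it suffices to work on one open set
\[
P\doteq\{x\in D:d_u(x)>2\delta\}.
\]
Let $v_\lambda,h_\lambda,E_\lambda$ be given by Lemma \ref{lem-trunc} in $D$. By \eqref{trunc} there is $\tau_0\in(0,1]$, depending only on the data, such that
\begin{equation}\label{tau0}
|E_\lambda|\le\tau_0\quad\Longrightarrow\quad d_{v_\lambda}\ge\delta\ \text{ on }P.
\end{equation}
Note also that $w=w_{v_\lambda}$ a.e.\ outside $E_\lambda$.

\subsection{Proof of Theorem \ref{thm-rearr}}

Write $f\doteq\rho^{**}$, and let $\mathcal R(t,\tau)$ be the expression in braces in \eqref{rearr}. We claim that
\begin{equation}\label{localrearr}
\big|\{x\in P:w^{1/m}>C\mathcal R(t,\tau)\}\big|\le t\qquad\text{for }0<t\le\tau\le\tau_0.
\end{equation}
Put $\lambda_j\doteq2^j(1+f(\tau))$ and $t_j\doteq\sup\{s:f(s)\ge\lambda_j\}$, with $\sup\emptyset=0$. By \eqref{trunc}, $|E_{\lambda_j}|\le t_j\le\tau$, so \eqref{tau0} applies at all these levels. Let $J\ge0$ be the first index with $\lambda_J>f(t)$. Then $|E_{\lambda_J}|\le t$, and it is enough to bound $G_J$ on $P$, where $G_j\doteq w_{v_{\lambda_j}}^{1/m}$.

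If $\tau<2t$, then $f(t)\le2f(\tau)<\lambda_1$. So $J\le1$, and Proposition \ref{prop-disc} gives $G_J\le C\lambda_0^{1/m}$.

Suppose that $\tau\ge2t$. The functions $v_{\lambda_j}$ and $v_{\lambda_{j+1}}$ differ on a set of measure at most $2t_j$. By Proposition \ref{prop-disc} and \eqref{stab1},
\[
G_J\le C\lambda_0^{1/m}+C\sum_{j<J}\lambda_jt_j^{1/m}\qquad\text{on }P.
\]
For $j<J$ we have $t_j\ge t$, so $t_j^{1/m}=t^{1/m}+\frac1m\int_t^{t_j}s^{1/m-1}\di s$. Summing the geometric series gives
\[
\sum_{j<J}\lambda_jt_j^{1/m}\le2t^{1/m}f(t)+\frac2m\int_t^\tau s^{\frac1m-1}f(s)\di s.
\]
The first term is controlled by the second, since $f\ge f(t)/2$ on $[t,2t]$. This proves \eqref{localrearr}.

For $a\ge1$, the inequality $f(s/a)\le af(s)$ gives $\mathcal R(t/a,\tau/a)\le a\mathcal R(t,\tau)$. Given $0<t\le\tau\le1$, we apply \eqref{localrearr} to $(t/a,\tau/a)$ with $a=N/\tau_0$, and sum over the sets of Lemma \ref{lem-local}. \qed

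\subsection{Proof of Theorem \ref{thm-exp} (i)}

Constants may now depend on $\cI$. We may assume that $\rho$ is bounded in $D$. Indeed, truncate $\rho$ and keep the values of $u$ on $\partial D$. By Lemma \ref{lem-limit} (ii), the margins converge uniformly and the energy densities converge a.e.\ along a subsequence, so Fatou's lemma applies.

\medskip
\noindent\textbf{Step 1:} \textsl{choice of the levels.}
Define
\[
e(\lambda)\doteq\Big(2\lambda^{m-1}\int_{\{|\rho|>\lambda/2\}}|\rho|\di x\Big)^{1/m}.
\]
By \eqref{tail} and Fubini's theorem,
\begin{equation}\label{elambda}
|E_\mu|\le\big(e(\lambda)/\lambda\big)^m\quad\text{for }\mu\ge\lambda,\qquad\sum_{j\ge0}e(2^j)^m\le C\cI^m.
\end{equation}
Hence there is $j_0\ge0$, depending only on the data and $\cI$, such that $|E_\mu|\le\tau_0$ for $\mu\ge2^{j_0}$. Let $n$ be a large integer, to be fixed below, and put $\Theta\doteq2^n$. By the pigeonhole principle there is $i\in\{j_0,\dots,j_0+n-1\}$ such that
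\begin{equation}\label{pigeon}
\sum_{k\ge0}e_k^m\le\frac Cn,\qquad\text{where }\lambda_k\doteq2^i\Theta^k,\quad e_k\doteq e(\lambda_k).
\end{equation}
Let $b_k$ be the $L^m$ norm of $\rho$ on $\{\lambda_k<|\rho|\le\lambda_{k+1}\}$. These sets are disjoint, so $\sum_kb_k^m\le\cI^m$.

\medskip
\noindent\textbf{Step 2:} \textsl{one increment.}
Fix $x\in P$ and let $G_k\doteq w_{v_{\lambda_k}}(x)^{1/m}$. We apply \eqref{stab2} to $v_{\lambda_k}$ and $v_{\lambda_{k+1}}$, with $\lambda=\lambda_{k+1}$. By \eqref{elambda}, $|F|^{1/m}\le2e_k/\lambda_k$. So we can take $\e=2\Theta e_k\le C\Theta$, and we have
\[
\|h_{\lambda_k}\|_{L^m(F)}\le2e_k,\qquad\|h_{\lambda_{k+1}}\|_{L^m(F)}\le e_{k+1}+b_k+2e_k.
\]
In the second inequality, $E_{\lambda_{k+1}}$ contributes at most $e_{k+1}$. On the rest of $F\subset\{d_u>0\}$, Remark \ref{rem-contact} gives $h_{\lambda_{k+1}}=\rho$, and so $|\rho|\le\lambda_{k+1}$ there. We split this part according to whether $|\rho|>\lambda_k$.

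Choose $T_n$, independent of $u$ and $x$, so large that $G_0\le T_n$ and $(\e/T_n)^{1/4}\log\Theta\le\Theta^{-1}$. This is possible by Proposition \ref{prop-disc}. Whenever $G_{k+1}>T_n$, we obtain
\[
G_{k+1}-G_k\le\Big(\frac{(\kappa_m\log\Theta)^{1/m'}}m+C\Big)\big(b_k+Ce_k+e_{k+1}\big),
\]
with $C$ independent of $n$.

\medskip
\noindent\textbf{Step 3:} \textsl{summation.}
Given $k$, we sum from the last index $l\le k$ with $G_l\le T_n$. H\"older's inequality for sums and \eqref{pigeon} yield
\[
G_k\le T_n+\Big(\frac{\kappa_m^{1/m'}}m+Cn^{-1/m'}\Big)\big(\cI+Cn^{-1/m}\big)(k\log\Theta)^{1/m'}.
\]
The assumption $\alpha\cI^{m'}<\alpha_m$ means that $\alpha(\kappa_m^{1/m'}\cI/m)^{m'}<m$. We can therefore fix $n$, and then $\eta>0$ and $C_1$, so that $\alpha G_k^{m'}\le(m-\eta)k\log\Theta+C_1$ for all $k$ and all $x\in P$. Recalling \eqref{elambda}, we conclude that
\[
\big|\{x\in P:\exp(\alpha w^{1/(m-1)})>e^{C_1}\Theta^{(m-\eta)k}\}\big|\le|E_{\lambda_k}|\le C\Theta^{-mk}.
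\]
Summing over $k$ proves \eqref{exp}.

For a single $\rho\in L^m$, \eqref{rearr} gives
\[
\big[(w\one_K)^*(t)\big]^{1/m}\le C_\tau+C\|\rho^{**}\|_{L^m(0,\tau)}\big(\log(1/t)\big)^{1/m'}\qquad\text{for }t\le\tau.
\]
The norm on the right tends to $0$ with $\tau$, so the integral in \eqref{exp} is finite for every $\alpha$. \qed

\subsection{Proof of the estimates in Theorem \ref{thm-Lq}}

(i) Taking $\tau=t$ in \eqref{rearr} gives $\|w\|_{L^q(K)}\le C(1+\|\rho\|_q)$ for every $1<q<\infty$. By \eqref{localrearr}, the same holds on $P$. Next take $\tau=1$ and $q<m$, and set $q^*\doteq mq/(m-q)$. The function $R(t)\doteq\int_t^1s^{1/m-1}\rho^{**}\di s$ satisfies $R(t)\le C\|\rho\|_qt^{-1/q^*}$. Hence, by Hardy's inequality,
\[
\int_0^1R^{q^*}\di t\le C\|\rho\|_q^{q^*-q}\int_0^1R^q\,t^{-q/m}\di t\le C\|\rho\|_q^{q^*}.
\]
Thus $\|w^{1/m}\|_{L^{q^*}(K)}\le C(1+\|\rho\|_q)$, and $q^*/m=q/(m-q)$.

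(ii) Let $t\to0$ in \eqref{rearr}. The choice $\tau=1$ gives the first bound. For $q>m$, with $Q\doteq1+\|\rho\|_q$, we get
\[
\|w\|_{L^\infty(K)}^{1/m}\le C(Q\tau^{-1/q})^{1/m}+CQ\tau^{1/m-1/q},
\]
and we choose $\tau=Q^{-(m-1)q/(q-m+1)}$.

(iii) Assume first that $\rho$ is bounded. Fix $p>\max\{q,m\}$, let $\lambda\ge1$, and write $v=v_\lambda$. At each point $x$ with $d_v(x)\ge\delta$ there is a disc of radius $r=c/\lambda$. Let $\Delta_a(x)\subset D$ be the set lying under the part $|z|<ar$ of this disc.

After dilating to $r=1$, the function $V$ solves a uniformly elliptic equation $a^{ij}V_{ij}=H_V$ in $B_{3/4}$. The coefficients are uniformly H\"older continuous, by (R4). Write $V=V'+V''$, where $V''$ solves the same linear equation with zero boundary values. The $W^{2,p}$ and Schauder estimates give $\|D^2V''\|_p\le C\|H_V\|_{L^p(B_{3/4})}$, and $|D^2V'|\le C$ on $B_{1/2}$. Scaling back and using \eqref{frame},
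\begin{equation}\label{czloc}
\int_{\Delta_{1/2}(x)}(\|\SF_v\|-C\lambda)_+^p\di y\le C\int_{\Delta_{3/4}(x)}|h_\lambda|^p\di y.
\end{equation}

Choose a maximal family of points $x_i\in P\setminus E_\lambda$ that are $r/4$-separated in the intrinsic metric of the graph of $v$ over $\{d_v>0\}$. On a disc, this metric lies between $0.99|\mathrm dz|^2$ and $|\mathrm dz|^2$. So the sets $\Delta_{1/2}(x_i)$ cover $P\setminus E_\lambda$. If $y\in\Delta_{3/4}(x_i)$, then $d_v(y)\ge\delta$ and $x_i\in\Delta_1(y)$. By separation, this happens for at most $C$ indices $i$. We now sum \eqref{czloc}, and use Remark \ref{rem-contact} and Chebyshev's inequality:
\[
\big|\{x\in P:\|\SF_u\|>(C+1)\lambda\}\big|\le C|E_\lambda|+C\lambda^{-p}\int_{\{|\rho|\le\lambda\}}|\rho|^p\di x.
\]
Insert \eqref{tail}, multiply by $\lambda^{q-1}$ and integrate over $\lambda\ge1$. This gives $\int_P\|\SF_u\|^q\di x\le C(1+\|\rho\|_q^q)$.

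For general $\rho\in L^q$, let $u_j$ be the minimizers in $D$ with truncated charges and the boundary values of $u$. Along a subsequence $Du_j\to Du$ a.e., by Lemma \ref{lem-limit} (ii). On compact subsets of $P$, both $w_{u_j}$ and $|D^2u_j|\le\|\SF_{u_j}\|$ are bounded in $L^q$ for large $j$. So $u\in W^{2,q}_{\rm loc}(P)$, and the equation passes to the limit by Vitali's theorem. The bound for $\SF$ passes to the limit by weak lower semicontinuity on any set where $Du_j\to Du$ uniformly and $\sup|Du|<1$. By Egorov's theorem, such sets exhaust $P$ up to a null set. \qed

\subsection{Proof of the upper bound in Theorem \ref{thm-light}}

Every light segment crosses a hyperplane $\Pi=\{x_i=\text{const}\}$, with rational constant, in a unit direction $e$ with $|e_i|\ge m^{-1/2}$. By countability, we may fix $\Pi$ and a ball $B_{4a}(x_0)\Subset U$. Let $S$ be the set of $y\in\Pi\cap B_a(x_0)$ for which there is such a direction $e=e(y)$ with $u(y+se)=u(y)+s$ for $|s|\le2a$. It suffices to show that the union of the lines $y+\R e(y)$, $y\in S$, is $\haus^{m-q}$-null.

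Comparing $u$ with its values at $y\pm2ae$ gives
\begin{equation}\label{cones}
|u(y+se+\xi)-u(y)-s|\le|\xi|^2/a\qquad\text{for }\xi\perp e,\quad|s|,|\xi|\le a.
\end{equation}
As for transport rays \cite{CFM}, it follows that $|e(y)-e(y')|\le5|y-y'|/a$. Indeed, this is trivial if $d\doteq|y-y'|>a/2$. Otherwise, the two affine approximations of $u$ given by \eqref{cones} differ by at most $5d^2/a$ on $B_d(y)$.

For small $r$ consider the tubes
\[
T_y\doteq\big\{y+se(y)+\xi:\ |s|<a/(10\sqrt m),\ \xi\perp e(y),\ |\xi|<r\big\}.
\]
The vector $y-y'$ has distance at least $m^{-1/2}|y-y'|$ from $\R e(y)$. So if $T_y$ meets $T_{y'}$, then $m^{-1/2}|y-y'|\le2r+\frac12m^{-1/2}|y-y'|$, that is, $|y-y'|\le4\sqrt m\,r$. By \eqref{cones},
\[
\int_{T_y}w^{-2}\di x\le2\int_{T_y}(1-\partial_eu)\di x\le Cr^2|T_y|,
\]
and Jensen's inequality gives $\int_{T_y}w^q\di x\ge cr^{m-1-q}$.

Take a maximal $5\sqrt m\,r$-separated subset of $S$, and let $N_r$ be its cardinality. The corresponding tubes are disjoint, so their union $W_r$ satisfies
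\[
N_rr^{m-1-q}\le C\int_{W_r}w^q\di x.
\]
In particular $|W_r|\le Cr^q\to0$, and hence the right-hand side tends to $0$. For each $R$, the set $\{y+se(y):y\in S,\ |s|\le R\}$ is covered by $C_RN_r/r$ balls of radius $C_Rr$. Thus it is $\haus^{m-q}$-null.

The statement on minimizers follows from Theorem \ref{thm-Lq} (i), with $\GG=\{u\}$. \qed

\section{Examples showing sharpness}\label{sec-ex}

\subsection{Boosted spirals}

Let $\Lambda_\beta$ be the boost of rapidity $\beta$ in the $(z_0,z_1)$-plane. For $z\in\R^m$ write $z=r\theta$, with $\theta\in\Sph$, and $s=\log(1/r)$. Given $\psi\in C^2(\Sph)$ and a smooth function $\beta(s)$, consider
\begin{equation}\label{spiral}
X(z)\doteq\Lambda_{\beta(s)}\big(r\beta'(s)\psi(\theta),\,z\big).
\end{equation}
This is a Lorentzian relative of De Giorgi's spiral example for curves with prescribed curvature in $L^2$. We take $\beta(0)=0$ and $\beta'$ compactly supported in $(0,L)$. If $X$ is a spacelike immersion, its projection to $\R^m$ is a local diffeomorphism that equals the identity outside a compact subset of $B_1$. So the projection is a diffeomorphism, and $X$ parametrizes the graph of a strictly spacelike $u\in C_c^2(B_1)$.

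Below, $\chi_L\in C_c^\infty(0,L)$ takes values in $[0,1]$, equals $1$ on $[1,L-1]$, and has fixed profiles on the two end intervals.

\begin{proof}[Proof of Theorem \ref{thm-exp} (ii)]
Dilations preserve $w$ and $\|H\|_m$, so we may take $B=B_1$. Put
\[
\eta(\theta)\doteq\operatorname{sgn}(\theta_1)|\theta_1|^{\frac1{m-1}},\qquad
c_0\doteq\omega_{m-1}\Big(\int_{\Sph}|\theta_1|^{m'}\di\theta\Big)^{-1},
\]
so that $\int_{\Sph}|c_0\eta|^m\di\theta=\kappa_m^{1-m}$. The H\"older continuous function $m\theta_1-c_0\eta$ is orthogonal to $\theta_1,\dots,\theta_m$. By the Fredholm alternative and Schauder theory, there is $\psi\in C^2(\Sph)$ with
\[
\Delta_{\Sph}\psi+(m-1)\psi=m\theta_1-c_0\eta.
\]
For small $\gamma>0$, let $\beta$ solve
\[
\beta'=\chi_Lg,\qquad g\doteq\gamma(\ch\beta)^{-1/m},\qquad\beta(0)=0.
\]
Then $\beta''$ and $\beta'''$ are $O(g)$ everywhere and $O(g^2)$ on $[1,L-1]$, uniformly in $L$ and $\gamma$.

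At a point with $s=s_0$, apply $\Lambda_{-\beta(s_0)}$ and dilate so that $r=1$. Up to $O(g^2)$, the first two derivatives of $X$ at this point are those of the graph of
\[
z_1(\beta-\beta(s_0))+r\beta'\psi.
\]
The first and second derivatives of this function are $O(g)$. Hence $X$ is spacelike for small $\gamma$, and $\mathrm dx=(1+O(g))\ch\beta\di z$. Computing its Laplacian, we find
\[
rH=\beta'\big(-m\theta_1+\Delta_{\Sph}\psi+(m-1)\psi\big)+O(g^2+|\beta''|+|\beta'''|).
\]
So $rH=-gc_0\eta+O(g^2)$ for $s\in[1,L-1]$, $rH=O(g)$ on the two end intervals, and $H=0$ elsewhere. Since $g^m\ch\beta=\gamma^m$ and $\int_1^{L-1}g\di s\le\beta(L)$,
\[
\int|H|^m\di x\le\gamma^m\kappa_m^{1-m}\big(L+C+C\beta(L)\big).
\]
Let $\Psi(\beta)\doteq\int_0^\beta(\ch b)^{1/m}\di b$. The equation for $\beta$ gives $\gamma(L-2)\le\Psi(\beta(L))\le\gamma L$, whence $\beta(L)\le C\log L$. For large $L$ and a suitable constant $C_1$, the choice
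\[
\gamma\doteq\cI\kappa_m^{1/m'}(L+C_1\log L)^{-1/m}
\]
therefore ensures that
\[
\|H\|_m\le\cI,\qquad\Psi(\beta(L))=\cI(\kappa_mL)^{1/m'}+o(1)\quad\text{as }L\to\infty.
\]

The failure at the endpoint comes from the inequality
\[
m(\ch\beta)^{1/m}-\Psi(\beta)=m-\int_0^\beta(\ch b)^{1/m}\Big(1-\frac{\sh b}{\ch b}\Big)\di b\ge m-\int_0^\infty e^{-b}\di b\ge1.
\]
On the image of $\{r<e^{-L}\}$, a set of measure at least $|B_1|e^{-mL}$, we have $w=\ch\beta(L)$. There, for large $L$, $mw^{1/m}\ge\cI(\kappa_mL)^{1/m'}+\frac12$. If $\alpha\cI^{m'}\ge\alpha_m$, then \eqref{alpha} gives, for some $c>0$,
\[
\alpha w^{\frac1{m-1}}\ge m\big(L^{1/m'}+c\big)^{m'}\ge mL+cL^{1/m}.
\]
Thus $\int_{B_1}\exp(\alpha w^{1/(m-1)})\di x\ge|B_1|\exp(cL^{1/m})\to\infty$.
\end{proof}

\begin{proof}[Sharpness in Theorem \ref{thm-Lq} for $q\ge m-1$]
In \eqref{spiral} take $\psi=0$ and $\beta'=a\chi_L$, with $0<a<1$. Then $\Lambda_{-\beta}\,\mathrm dX=(z_1\,\mathrm d\beta,\mathrm dz)$ and $|z_1\,\mathrm d\beta|\le a|\mathrm dz|$. Also $|\Lambda_{-\beta}D^2X|\le C/r$. So $X$ is spacelike and, with constants depending on $a$ but not on $L$,
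\[
w\asymp r^{-a},\qquad\mathrm dx\asymp r^{-a}\di z,\qquad|H|\le C/r\qquad\text{for }e^{-L}<r<1,
\]
while $H=0$ elsewhere.

Let $m-1\le q<m$ and $p>q/(m-q)$. Then we can choose $a<m-q$ with $a(p+1)>m$. The charges are bounded in $L^q$ as $L\to\infty$. By Lemma \ref{lem-limit} (i), a subsequence of the graph functions converges to a minimizer in $B_2$, supported in $\overline B_1$, with charge in $L^q$. The part $r>e^{1-L}$ of the surface does not change when $L$ increases. So the limit satisfies $\int_{B_1}w^p\di x\ge c\int_{B_1}r^{-a(p+1)}\di z=\infty$.

If $q>m$, then $\sup w\ge ce^{aL}$ and $\|H\|_q\le Ce^{L(q+a-m)/q}$. Letting $L\to\infty$ and then $a\to1$ shows that the power $q/(q-m+1)$ cannot be lowered. Since $\|H\|_{m,1}\le C_q\|H\|_q$ on $B_1$, letting $q\downarrow m$ shows the same for the power $m$.
\end{proof}

\subsection{Fractal families of light segments}

\begin{proof}[Sharpness in Theorems \ref{thm-Lq} (i) and \ref{thm-light} for $1<q<m-1$]
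We adapt the construction of \cite[Section 6]{BIMM}. Fix $0<d<m-1-q$, and an integer $k\ge2$ with $q(1+2/k)<m-1-d$. Let $S\subset\R^{m-1}$ be a compact self-similar set whose Hausdorff and Minkowski dimensions equal $d$. Let $\sigma$ be a regularized distance from $S$, so that $\sigma\asymp\dist(\cdot,S)$, $|D\sigma|\le C$ and $|D^2\sigma|\le C/\sigma$. Put $\zeta\doteq\chi(\sigma^2)$, where $\chi$ is smooth and non-increasing, $\chi(t)=1-t$ near $0$, and $\chi(t)=0$ for $t\ge1$. Then $\zeta\in C_c^{1,1}(\R^{m-1})$ and
\[
|D\zeta|^2\le C(1-\zeta),\qquad1-\zeta\ge c\min\{1,\dist(\cdot,S)^2\}.
\]
Choose $A\in C_c^\infty(\R)$ with $A'\ge-1/2$, with $A'=1$ on an interval $J$, and such that $1-A'$ is the $k$-th power of a smooth non-negative function. Then $|A''|\le C(1-|A'|)^{1-1/k}$. Replacing $A$ by $\e A(\cdot/\e)$, we may also assume that $A^2|D\zeta|^2\le(1-\zeta)/2$.

The function $u(y,x_m)\doteq\zeta(y)A(x_m)$ has compact support, and
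\[
1-|Du|^2\ge1-|A'|\zeta-\tfrac12(1-\zeta)\ge\tfrac12\max\{1-|A'|,\,1-\zeta\}.
\]
For $0<t<1$, the function $tu$ is strictly spacelike and of class $C^{1,1}$. With $w=w_u$, it satisfies
\[
|H_{tu}|\le Cw+Cw^3\big(|A''|+|D\zeta|^2\big)\le Cw^{1+2/k}\le C\big(1+\dist(y,S)^{-1}\big)^{1+2/k}.
\]
By the choice of $k$, these charges are bounded in $L^q$. Letting $t\to1$, Lemma \ref{lem-limit} (i) shows that $u$ is a minimizer with charge in $L^q$, in any ball containing its support.

Since $\cL_u\supset S\times J$, we have $\dim_{\haus}\cL_u\ge d+1$, and $d+1$ can be taken arbitrarily close to $m-q$. This completes the proof of Theorem \ref{thm-light}. Finally, given $p\in(q,m-1]$, choose $d$ with $d+1>m-p$. Then $\haus^{m-p}(\cL_u)>0$, so $w\notin L^p_{\rm loc}$ by the first part of Theorem \ref{thm-light}. Larger values of $p$ follow at once.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} D.~R. Adams, \emph{A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. 128 (1988), 385--398.

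\bibitem{BGT} E. Barozzi, E. Gonzalez and I. Tamanini, \emph{The mean curvature of a set of finite perimeter}, Proc. Amer. Math. Soc. 99 (1987), 313--316.

\bibitem{BS} R. Bartnik and L. Simon, \emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. 87 (1982), 131--152.

\bibitem{BDP} D. Bonheure, P. d'Avenia and A. Pomponio, \emph{On the electrostatic Born--Infeld equation with extended charges}, Comm. Math. Phys. 346 (2016), 877--906.

\bibitem{BoI} D. Bonheure and A. Iacopetti, \emph{A sharp gradient estimate and $W^{2,q}$ regularity for the prescribed mean curvature equation in the Lorentz--Minkowski space}, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2101.08594.

\bibitem{BIMM} J. Byeon, N. Ikoma, A. Malchiodi and L. Mari, \emph{Existence and regularity for prescribed Lorentzian mean curvature hypersurfaces, and the Born--Infeld model}, Ann. PDE 10 (2024); arXiv:2112.11283.

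\bibitem{CFM} L. Caffarelli, M. Feldman and R. McCann, \emph{Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs}, J. Amer. Math. Soc. 15 (2002), 1--26.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{Maximal space-like hypersurfaces in the Lorentz--Minkowski spaces}, Ann. of Math. 104 (1976), 407--419.

\bibitem{DKM} C. De Filippis, T. Kuusi and G. Mingione, \emph{Nonlinear Calder\'on--Zygmund theorems}, arXiv:2612.00590.

\bibitem{DM} C. De Filippis and G. Mingione, \emph{Light rays of Lorentzian graphs and the Born--Infeld model}, arXiv:2609.25449.

\bibitem{Ec} K. Ecker, \emph{Area maximizing hypersurfaces in Minkowski space having an isolated singularity}, Manuscripta Math. 56 (1986), 375--397.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Ha} A. Haarala, \emph{The electrostatic Born--Infeld equations with integrable charge densities}, arXiv:2006.08208.

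\bibitem{MM} L. Maniscalco and L. Mari, \emph{Prescribing the mean curvature of an achronal hypersurface as a measure: the case of 3D spacetimes}, arXiv:2512.17670.

\bibitem{Mo} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{ON} R. O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. 30 (1963), 129--142.

\bibitem{OSS} Y. Ouyang, D. Spector and C.~B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\end{thebibliography}

\end{document}
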